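\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Residual entropy of Ohmic impurities]{Residual entropy of Ohmic quantum impurities: the $g$-theorem and integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a quantum particle with Ohmic friction in a confining, possibly matrix valued, potential. Equivalently, we study massless free bosons on a half-line with a boundary interaction. We prove that the entropy decreases when the temperature is lowered, and that it tends to the logarithm of a positive integer $g$. The spectrum in a large box converges to $g$ copies of the free spectrum, and every infrared limit is a sum of $g$ Dirichlet boundary conditions. For this class of models, this proves the $g$-conjecture of Affleck and Ludwig and answers two questions of Friedan and Konechny on the infrared limit. No smallness, integrability or positivity of the path measure is assumed.
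\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An impurity placed at the end of a critical quantum wire contributes to the entropy a term $S$ which does not depend on the length of the wire. Affleck and Ludwig \cite{AL} observed that $S=\log g$ is universal at a conformally invariant boundary condition, and that the ``ground state degeneracy'' $g$ need not be an integer: in the two-channel Kondo model it is $\sqrt2$. They conjectured that $g$ decreases along renormalization group flows. Friedan and Konechny \cite{FK1} derived the monotonicity of $S$ in the temperature from assumed properties of the boundary stress tensor; see \cite{CST,CKR} for other derivations and extensions in physics. Monotonicity does not say where the flow ends. In \cite{FK2} they asked whether $S$ stays bounded below as the temperature tends to zero, and whether the boundary then becomes critical, and they obtained partial results on both questions.

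The standard model in which to pose these questions is that of Caldeira and Leggett \cite{CL}, a particle subject to Ohmic friction. Its thermodynamics is known for quadratic potentials, where the partition function is explicit and the third law can be checked by computation \cite{HI,HIT}. For interacting models, the mathematical literature has mostly concerned ground states and the localisation transition, for instance through the relation of the spin-boson model to the inverse-square Ising chain \cite{SD}. For a general potential we know of no proof that the specific heat is nonnegative, or that the entropy has a finite limit. We prove both statements here, and we show that the limit is quantized.

\subsection{The Caldeira--Leggett model}
Fix integers $d,N\geq1$ and a friction coefficient $\eta>0$. The potential is a continuous map $V$ from $\R^d$ to the Hermitian $N\times N$ matrices such that
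\begin{equation}\label{conf}
V(x)\geq v_0|x|^2-v_1\qquad\text{for some }v_0>0,\ v_1\in\R .
\end{equation}
A finite bath is a measure $\varrho=\sum_{j=1}^Kr_j\delta_{\omega_j}$ with $r_j,\omega_j>0$. Its Hamiltonian is the form sum
\begin{equation}\label{ham}
{\bf H}_\varrho=-\tfrac12\Delta_q+V(q)+\sum_{j=1}^K\Big(-\tfrac12\Delta_{y_j}+\tfrac12|\omega_jy_j-\sqrt{r_j}\,q|^2-\tfrac d2\omega_j\Big)
\end{equation}
on $L^2(\R^{d(K+1)};\C^N)$. A string of length $L$, tied to the particle at one end and free at the other, is described by
\[
\varrho_{L,K}=\frac{2\eta}{L}\sum_{j=1}^K\delta_{\pi(j-1/2)/L},\qquad
{\bf H}_{L,K}={\bf H}_{\varrho_{L,K}}-e_{\pi K/L},\qquad e_\Lambda=\frac{d\,\eta}{2\pi}\log\Lambda .
\]
For $L$ large, the eigenvalues of ${\bf H}_{L,K}$ have limits $E_0(L)\leq E_1(L)\leq\cdots$ as $K\to\infty$. The string alone has partition function $B(\beta/L)$ at inverse temperature $\beta$, where
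\[
B(t)=\prod_{j\geq1}\big(1-e^{-\pi t(j-1/2)}\big)^{-d}.
\]
The \emph{partition function} and the \emph{entropy} of the impurity are
\begin{equation}\label{defZ}
Z(\beta)=\lim_{L\to\infty}\frac{\sum_je^{-\beta E_j(L)}}{B(\beta/L)},\qquad F=\log Z,\qquad S(\beta)=F(\beta)-\beta F'(\beta),
\end{equation}
with $F'$ the right derivative. These limits are constructed in Section \ref{sec:back}. Formally,
\[
Z(\beta)=\int \tr\Big(\mc Te^{-\int_0^\beta V(q)\dd t}\Big)\,
e^{-\frac12\int_0^\beta(|\dot q|^2+\eta\,q\cdot|\partial_t|q)\dd t}\,Dq ,
\]
where $\mc T$ denotes time ordering. The operator $|\partial_t|$ is the Dirichlet-to-Neumann map of a disk of perimeter $\beta$. Thus $q$ is the boundary value of $d$ massless free bosons on this disk, and $Z$ is normalised so that a Dirichlet boundary condition has $g=1$. We write $\langle\cdot\rangle_\beta$ for the normalised path integral. When $N\geq2$ it is in general a complex measure.

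\subsection{Main results}

\begin{theorem}\label{main}
Let $\eta>0$ and let $V$ satisfy \eqref{conf}.\\
1) \textbf{Monotonicity.} The function $F$ is convex on $(0,\infty)$. Equivalently, $S$ is non-increasing in $\beta$.\\
2) \textbf{Integrality.} There are $E\in\R$ and an integer $g\geq1$ such that, as $\beta\to\infty$,
\[
e^{\beta E}Z(\beta)\downarrow g,\qquad S(\beta)\downarrow\log g .
\]
3) \textbf{Spectrum.} For every $j\geq0$ the limit $\varepsilon_j=\lim_{L\to\infty}L(E_j(L)-E)$ exists, and
\[
\sum_{j\geq0}e^{-t\varepsilon_j}=g\,B(t),\qquad t>0 .
\]
In particular exactly $g$ levels lie within $o(1/L)$ of $E$, and the next level is $E+\frac{\pi}{2L}+o(1/L)$.
\end{theorem}

The second theorem identifies the infrared boundary condition. We view the path as a function of the angle $s=2\pi t/\beta\in\T=\R/2\pi\Z$ and set $q(f)=\int_\T f\cdot q\,\dd s$. For $y\in\R^d$, let $E[y]$ be the energy $E$ of Theorem \ref{main} for the potential $V(x)-y\cdot x$.

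\begin{theorem}\label{dirichlet}
Every sequence tending to infinity has a subsequence $(\beta_k)$ for which there are $g$ points $x_1,\dots,x_g\in\R^d$, not necessarily distinct, such that
\begin{equation}\label{branes}
\lim_{k\to\infty}\langle e^{q(f)}\rangle_{\beta_k}=\frac1g\sum_{i=1}^g\exp\Big(x_i\cdot\int_\T f\,\dd s\Big)\qquad\text{for all }f\in L^2(\T;\C^d).
\end{equation}
The convex hull of these points does not depend on the subsequence. It is determined by
\begin{equation}\label{hull}
\max_i\,y\cdot x_i=\lim_{\eps\downarrow0}\frac{E[0]-E[\eps y]}{\eps},\qquad y\in\R^d .
\end{equation}
\end{theorem}

We do not compute $g$ in terms of $V$, and we do not prove that the points $x_i$ themselves are independent of the subsequence. The results concern the models above; the questions of \cite{FK2} for a general critical bulk are not addressed.

\subsection{Applications}
\begin{enumerate}
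\item \textbf{Quantum Brownian motion.} The specific heat $\beta^2F''$ of an open system is a difference of two specific heats, and for some baths it is negative \cite{HIT}. By Theorem \ref{main} it is nonnegative for strictly Ohmic friction and every potential satisfying \eqref{conf}. Moreover the third law holds in the form it takes for a finite system: the residual entropy is the logarithm of a number of states.
\item \textbf{Spin-boson models.} Let $V(x)=\frac12\Omega^2|x|^2+X_0+\sum_\alpha x_\alpha X_\alpha$, with arbitrary Hermitian matrices $X_\alpha$. This describes an $N$-level system coupled to $d$ Ohmic baths with spectral density proportional to $\eta\omega/((\Omega^2-\omega^2)^2+\eta^2\omega^2)$, see \cite{GOA}. The couplings need not commute and may be large. None of these models has a fractional degeneracy such as $\sqrt2$.
\item \textbf{Localisation.} The particle is localised when $y\mapsto E[y]$ is not differentiable at $0$. By \eqref{hull}, the subdifferential of $-E[\cdot]$ at $0$ is a polytope with at most $g$ vertices, and $g\leq e^{S(\beta)}$ for every $\beta$. Hence the bound $S(\beta)<\log2$ at a single temperature rules out localisation.
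\item \textbf{Tachyon condensation.} In open string theory $V$ is a tachyon profile with Chan--Paton indices, and the kinetic term of the particle acts as an ultraviolet regulator. Such flows are expected to end on $D$-branes \cite{HKM}, which was verified for quadratic profiles in \cite{Wi,KMM}. Theorem \ref{dirichlet} shows that every infrared limit of a profile satisfying \eqref{conf} consists of finitely many pointlike branes.
\end{enumerate}

\subsection{Organisation of the paper and relation to earlier work}
Section \ref{sec:back} constructs the path integral and proves bounds which are uniform in $\beta$.

In Sections \ref{sec:amp} and \ref{sec:glue} we let the time of the impurity run at a variable speed along the boundary of the disk, and we cut the disk along a diameter. Such reparametrizations of dissipative quantum mechanics were studied by Callan and Thorlacius \cite{CT}. The positivity behind the gluing formula is the reflection positivity of inverse-square interactions \cite{FILS}. Rigorous gluing of amplitudes along arcs ending on an interacting boundary, with smoothing differences of Dirichlet-to-Neumann maps as densities, was developed for Liouville theory by Guillarmou, Rhodes and Wu \cite{GRW}. We use both techniques in an elementary form.

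Section \ref{sec:mono} proves monotonicity. The mechanism, M\"obius invariance combined with reflection positivity, is due to \cite{FK1}. We do not construct a boundary stress tensor; its contact terms are handled by a maximum principle for Fourier coefficients. The main new estimate is a remainder term: the specific heat controls the fluctuations of $q$ on the time scale $\beta$.

Section \ref{sec:IR} deduces that $q$ becomes constant. It then compares the disk with the trace over the states of a finite string, where multiplicities are integers. This last step is Cardy's consistency condition \cite{Ca}, applied along the flow.

\section{Background and notations}\label{sec:back}

Constants $C$ may depend on $d,N,\eta,V$. They do not depend on $\beta$ unless written $C_\beta$. We write $f=\sum_nf_ne^{ins}$ for Fourier series on $\T$, $\check f(s)=f(-s)$, and $\|f\|$ for the $L^2$ norm. We add the potential as a subscript when it varies.

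\subsection{The path integral}
Let $\nu_n=2\pi n/\beta$. The Wiener measure on loops of duration $\beta$ is $W_\beta=(2\pi\beta)^{-d/2}\dd q_0\otimes\P$. Under $\P$ the modes $q_n$, $n\geq1$, are independent isotropic complex Gaussian vectors with $\E|q_n|^2=d/(\beta\nu_n^2)$. For a path $q$ let $M(q)$ be the final value of the solution of $\dot M=-V(q(t))M$ started from the identity. For a loop let $w(q)=\tr M(q)$. Reversing the path replaces $M$ by $M^*$, and \eqref{conf} gives
\begin{equation}\label{wbound}
|w(q)|\leq N\exp\Big(v_1\beta-v_0\int_0^\beta|q|^2\dd t\Big).
\end{equation}
The Feynman--Kac formula and Gaussian integration over the bath give the classical formula \cite{CL}
\begin{equation}\label{FV}
\Tr e^{-\beta{\bf H}_\varrho}=\prod_j(1-e^{-\beta\omega_j})^{-d}\int w(q)\,e^{-\frac\beta2\sum_nk_\varrho(\nu_n)|q_n|^2}\dd W_\beta,\qquad
k_\varrho(\nu)=\int\frac{\nu^2\,\varrho(\dd\omega)}{\nu^2+\omega^2}.
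\end{equation}
It also holds with insertions of functions of $q$ at given times. Let $k^\Lambda$ be the function $k_\varrho$ for $\varrho=\frac{2\eta}\pi{\bf 1}_{[0,\Lambda]}\dd\omega$, so that $k^\Lambda(\nu)\uparrow\eta|\nu|$ as $\Lambda\to\infty$. Put
\begin{equation}\label{ILambda}
I^\Lambda=\frac\beta2\sum_nk^\Lambda(\nu_n)|q_n|^2-\beta e_\Lambda
=\frac{\eta}{4\pi}\int_0^\beta\!\!\int_\R j_\Lambda(t-t')|q(t)-q(t')|^2\dd t'\dd t-\beta e_\Lambda ,
\end{equation}
where $q$ is extended periodically and $j_\Lambda(t)=\int_0^\Lambda\omega e^{-\omega|t|}\dd\omega\uparrow t^{-2}$.

\begin{lemma}\label{UV}
There is a real random variable $I$ such that $e^{-I^\Lambda}\to e^{-I}$ in $L^p(\P)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
The variables $\xi_n=\beta\nu_n^2|q_n|^2$, $n\geq1$, are independent with the Gamma law of parameter $d$. We have $I^\Lambda-\E I^\Lambda=\sum_{n\geq1}c_n^\Lambda(\xi_n-d)$ with $0\leq c_n^\Lambda\uparrow\eta/\nu_n$, and this converges in $L^2$. Since $\E e^{-c(\xi_n-d)}\leq e^{dc^2/2}$ for $c\geq0$, all its negative exponential moments are bounded uniformly in $\Lambda$. Finally,
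\[
\E I^\Lambda=\frac{d\,\eta}{\pi}\int_0^\Lambda\Big(\frac{\beta}{2\omega}\coth\frac{\beta\omega}{2}-\frac1{\omega^2}\Big)\dd\omega-\beta e_\Lambda
\]
converges, locally uniformly in $\beta$.
\end{proof}

We define
\[
Z(\beta)=\int w\,e^{-I}\dd W_\beta,\qquad \langle X\rangle_\beta=\frac1{Z(\beta)}\int X\,w\,e^{-I}\dd W_\beta .
\]
The next proposition shows that $Z>0$ and that this definition agrees with \eqref{defZ}. The functional $\langle\cdot\rangle_\beta$ is invariant under rotations of $\T$. By Brownian scaling and dominated convergence, $Z$ and the moments of $q$ are continuous in $\beta$.

\subsection{The finite string}
For $t>0$ set
\[
Q_t(q)=\pi\eta\sum_{n\neq0}|n|\Big(1-\tanh\frac{2\pi|n|}{t}\Big)|q_n|^2 .
\]
This quadratic form comes from the difference between the Dirichlet-to-Neumann maps of a disk and of a cylinder with one Neumann end. It satisfies
\begin{equation}\label{Qbound}
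0\leq Q_{\beta/L}(q)\leq\frac\eta L\int_0^\beta|q|^2\dd t .
\end{equation}

\begin{proposition}\label{box}
We have $Z(\beta)>0$. For $L\geq2\eta/v_0$, the eigenvalues of ${\bf H}_{L,K}$ have limits $E_j(L)\in(-\infty,+\infty]$ as $K\to\infty$, and
\begin{equation}\label{openclosed}
\mc Z_L(\beta):=\sum_je^{-\beta E_j(L)}=B(\beta/L)\,Z(\beta)\,\langle e^{Q_{\beta/L}}\rangle_\beta .
\end{equation}
Moreover \eqref{defZ} holds, $Z_V$ is non-increasing in $V$, and $y\mapsto\log Z_{V-y\cdot x}$ is convex.
\end{proposition}

\begin{proof}
Let $\Lambda=\pi K/L$. Then $k_{\varrho_{L,K}}$ is a Riemann sum of mesh $\pi/L$ for $k^\Lambda$. The integrand is monotone in $\omega$ with values in $[0,1]$, so $|k_{\varrho_{L,K}}-k^\Lambda|\leq2\eta/L$. Also $k_{\varrho_{L,K}}(\nu)\to\eta\nu\tanh(L\nu)$ as $K\to\infty$. By \eqref{wbound}, \eqref{FV} and Lemma \ref{UV},
\[
\lim_{K\to\infty}\Tr e^{-\beta{\bf H}_{L,K}}=B(\beta/L)\int w\,e^{-I+Q_{\beta/L}}\dd W_\beta .
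\]
Lemma \ref{sums} gives the convergence of the eigenvalues and identifies this limit with $\mc Z_L(\beta)$. Letting $L\to\infty$ and using \eqref{Qbound} proves \eqref{defZ}. Monotonicity in $V$ and log-convexity in $y$ hold for the traces and pass to the limit. Finally $V\leq U$ for the scalar potential $U(x)=\|V(x)\|$, whose path weight is positive. Hence $Z_V\geq Z_U>0$.
\end{proof}

\subsection{A priori bounds}
Set $G(s)=\langle q(0)\cdot q(s)\rangle_\beta$. The quantity that will measure the fluctuations of the path is
\[
a(\beta)=\langle|q_1|^2\rangle_\beta=\frac1{2\pi}\int_0^{2\pi}G(s)\cos s\,\dd s .
\]

\begin{lemma}\label{positivity}
1) The function $G$ is continuous and convex on $[0,2\pi]$, and symmetric about $\pi$.\\
2) For each coordinate $\alpha$ and each $n\neq0$, we have $0\leq\langle|q^\alpha_n|^2\rangle_\beta\leq a(\beta)$.\\
3) For $L\geq2\eta/v_0$, the function $u\mapsto\langle e^{uQ_{\beta/L}}\rangle_\beta$ is non-decreasing on $[0,1]$. In particular $\mc Z_L\geq Z$.
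\end{lemma}

\begin{proof}
For a finite bath, expand $\Tr(q^\alpha e^{-t{\bf H}}q^\alpha e^{-(\beta-t){\bf H}})$ in an eigenbasis. The result is a combination, with nonnegative coefficients, of functions $\cosh(\omega(t-\beta/2))$. These are convex and symmetric about $\beta/2$. For $n\neq0$ their Fourier coefficients are $2\omega\sinh(\beta\omega/2)/(\beta(\omega^2+\nu_n^2))$, which are nonnegative and non-increasing in $|n|$. Passing to the limit as in Proposition \ref{box} gives 1) and 2).

For 3), use the bath $u\varrho_{L,K}+(1-u)\varrho_{RL,RK}$ with $R$ an integer. Let $K\to\infty$ and then $R\to\infty$. We get $\langle|q_n|^2e^{uQ_{\beta/L}}\rangle_\beta\geq0$ for $n\ne0$, so the derivative in $u$ is nonnegative.
\end{proof}

\begin{lemma}\label{chess}
For $\beta\geq1$ we have $|F(\beta)|\leq C\beta$ and, for all $f\in L^2(\T;\C^d)$,
\begin{equation}\label{expbound}
|\langle e^{q(f)}\rangle_\beta|\leq\exp\big(C\|f\|+C\beta^{-1}\|f\|^2\big).
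\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a scalar potential satisfying a bound of the form \eqref{conf}, and fix a large $L$. By \eqref{Qbound} and \eqref{openclosed},
\[
B(\beta/L)^{-1}\mc Z_{L,\,U+\eta|x|^2/L}(\beta)\leq Z_U(\beta)\leq\mc Z_{L,U}(\beta).
\]
Both functions $\mc Z$ are nonzero convergent sums of exponentials, so $|\log Z_U(\beta)|\leq C\beta$ for $\beta\geq1$. Now $V\leq\|V\|$ and $V-y\cdot x\geq\frac{v_0}2|x|^2-v_1-|y|^2/(2v_0)$. Therefore $|F|\leq C\beta$, and
\[
p(y):=\beta^{-1}\log\big(Z_{V-y\cdot x}/Z_V\big)\leq C(1+|y|^2).
\]
As $p$ is convex and $p(0)=0$, this improves to $p(y)\leq C(|y|+|y|^2)$.

For a finite bath and $y_1,\dots,y_R\in\C^d$, H\"older's inequality for Schatten norms gives
\[
\Big|\Tr\prod_{r=1}^Re^{-\frac\beta R({\bf H}-{\rm Re}\,y_r\cdot q)}e^{i\frac\beta R{\rm Im}\,y_r\cdot q}\Big|\leq\prod_{r=1}^R\big(\Tr e^{-\beta({\bf H}-{\rm Re}\,y_r\cdot q)}\big)^{1/R}.
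\]
Take $f$ continuous and $y_r=\frac{2\pi}\beta f(2\pi r/R)$. Remove the cutoffs on the bath and then let $R\to\infty$. We obtain
\[
|\langle e^{q(f)}\rangle_\beta|\leq\exp\Big(\frac{\beta}{2\pi}\int_\T p\Big(\frac{2\pi}{\beta}{\rm Re}f(s)\Big)\dd s\Big).
\]
This implies \eqref{expbound} for continuous $f$, and the general case follows by density.
\end{proof}

We record two consequences. First, Cauchy's estimates give
\begin{equation}\label{moments}
|\langle q(f^1)\cdots q(f^m)\rangle_\beta|\leq C_m\|f^1\|\cdots\|f^m\|,\qquad\beta\geq1 .
\end{equation}
Second, the coefficients of $Q_t$ are nonnegative and summable. So there is a centred Gaussian element $\zeta_t$ of $L^2(\T;\R^d)$, with $\int_\T\zeta_t=0$, such that $e^{uQ_t(q)}=\E e^{\sqrt u\,q(\zeta_t)}$. For $u\in\C$ with $|u|\leq2$, and $\beta$ large depending on $t$, Fubini's theorem gives
\begin{equation}\label{HS}
\langle e^{uQ_t+q(f)}\rangle_\beta=\E\,\langle e^{q(f+\sqrt u\,\zeta_t)}\rangle_\beta .
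\end{equation}
By \eqref{expbound} and Fernique's theorem, the integrand on the right is dominated by an integrable function of $\zeta_t$ which does not depend on $u$ or $\beta$.

\section{Amplitudes}\label{sec:amp}

We now attach the impurity to the boundary of the unit disk with a variable speed. The purpose of this section is to expand the resulting amplitude around the constant speed.

\subsection{Definition}
Let $J(r)=1/(4\sin^2(r/2))$. For $0<r<2\pi$,
\begin{equation}\label{J}
J(r)=\sum_{m\in\Z}\frac1{(r+2\pi m)^2}=\int_\R\frac{\omega\,e^{-\omega r}}{1-e^{-2\pi\omega}}\dd\omega .
\end{equation}
By \eqref{ILambda}, $I$ is a renormalised version of $\frac\eta{4\pi}\iint J(s-s')|q(s)-q(s')|^2\dd s\dd s'$. An orientation preserving diffeomorphism $\sigma$ of $\T$ changes this expression by
\begin{align*}
D_\sigma(q)&=\frac\eta{4\pi}\iint_{\T^2}K_\sigma(s,s')|q(s)-q(s')|^2\dd s\dd s',\\
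K_\sigma(s,s')&=\sigma'(s)\sigma'(s')J(\sigma(s)-\sigma(s'))-J(s-s').
\end{align*}
The kernel $K_\sigma$ vanishes when $\sigma$ is a M\"obius map. In general, if $\sigma={\rm id}+v$ and $r=s-s'\in[-\pi,\pi]$, then
\begin{equation}\label{Xi}
K_\sigma=\partial_s\partial_{s'}\,\Xi\Big(r,\frac{v(s)-v(s')}{r}\Big),\qquad\Xi(r,z)=\log\frac{\sin(r(1+z)/2)}{\sin(r/2)} .
\end{equation}
The function $\Xi$ is analytic near $[-\pi,\pi]\times\{0\}$. Hence $v\mapsto K_{{\rm id}+v}$ is an analytic map from a neighbourhood of $0$ in $C^3(\T)$ to $L^\infty(\T^2)$, and $|D_{{\rm id}+v}(q)|\leq C\|v\|_{C^3}\|q\|^2$. By \eqref{wbound}, the following definition makes sense.

\begin{definition}[\textbf{Amplitudes}]
Fix $\beta>0$, and let $f\in C^\infty(\T;\R)$ be small in $C^2$. Set
\[
\beta_f=\beta(1+f_0),\qquad\gamma_f(\theta)=\frac1{1+f_0}\int_0^\theta(1+f),\qquad\sigma_f=\gamma_f^{-1}.
\]
The boundary field is $\varphi=q\circ\gamma_f$. For a functional $X$ growing at most exponentially in $\|\varphi\|$, we put
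\[
\mc A_f(X)=Z(\beta_f)\,\big\langle X(\varphi)\,e^{-D_{\sigma_f}}\big\rangle_{\beta_f}.
\]
\end{definition}

In words, the impurity spends the time $\frac\beta{2\pi}(1+f(\theta))\dd\theta$ on the boundary element $\dd\theta$.

\subsection{Variations}

\begin{lemma}\label{second}
There are real numbers $\Gamma_n=\Gamma_{-n}$, $n\neq0$, depending on $\beta$, such that
\[
\Gamma_1=0,\qquad|\Gamma_n|\leq C_\beta\log^2(2|n|),
\]
and such that, for each $f\in C^\infty(\T;\R)$, as $\eps\to0$,
\begin{equation}\label{expansion}
\log\mc A_{\eps f}(1)=F(\beta+\eps\beta f_0)+\frac{\eps^2}2\sum_{n\neq0}\Gamma_n|f_n|^2+o(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_\beta(v)=\log\langle e^{-D_{{\rm id}+v}}\rangle_\beta$ is analytic near $0$ in $C^3(\T)$. Its derivatives are bounded locally uniformly in $\beta$, and those at $0$ are continuous in $\beta$. It is unchanged when $v$ is translated, and when a constant is added to $v$. So its differential at $0$ is a translation invariant linear form which kills constants, and is therefore zero. For the same reason its Hessian has the form $\sum_{n\neq0}n^2\Gamma_n|v_n|^2$, where we may take $\Gamma_n=\Gamma_{-n}$.

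Reversing the path conjugates $w$, so $\psi_\beta(v)$ is real when $v$ is odd. Hence $\Gamma_n$ is real. Since $\psi_\beta$ vanishes on M\"obius maps and $\sin s\,\partial_s$ is a M\"obius vector field, $\Gamma_1=0$. Next, $\sigma_{\eps f}={\rm id}-\eps v+O(\eps^2)$ in $C^3$, where $v'=f-f_0$. This gives \eqref{expansion}.

It remains to bound $\Gamma_n$. Let $v(s)=\sin(ns+c)/n$ with $n\geq1$, and $z=(v(s)-v(s'))/r$. Then
\[
|z|\leq1,\qquad|\partial_sz|+|\partial_{s'}z|\leq C\min(n,|r|^{-1}),\qquad|\partial_s\partial_{s'}z|\leq C\min(n^2,r^{-2}).
\]
By \eqref{Xi}, the first two derivatives of $K_{{\rm id}+\eps v}$ at $\eps=0$ are bounded by $C\min(n^2,r^{-2})$. The $L^p(\P)$ norm of $|q(s)-q(s')|^2$ is at most $C_{\beta,p}|r|$. Integrating over $s$ and $s'$, we get
\begin{equation}\label{logbound}
\big\|\partial_\eps^jD_{{\rm id}+\eps v}\big|_{\eps=0}\big\|_{L^p(\P)}\leq C_{\beta,p}\log(2n),\qquad j=1,2 .
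\end{equation}
The Hessian of $\psi_\beta$ in the direction $v$ is $\langle(\partial_\eps D)^2-\partial_\eps^2D\rangle_\beta$. We conclude by \eqref{wbound}, Lemma \ref{UV} and H\"older's inequality.
\end{proof}

We also need the first variation of one observable. Put
\[
\chi(\theta)=J(\theta+\pi/2),\qquad A(\varphi)=\int_0^\pi\chi(\theta)\varphi(\theta)\dd\theta\in\R^d .
\]

\begin{lemma}\label{first}
For $f\in C^\infty(\T;\R)$ with $f_0=0$, the derivative
\[
\mc W(f)=\frac{\dd}{\dd\eps}\Big|_{\eps=0}\frac{\mc A_{\eps f}(|A|^2)}{\mc A_{\eps f}(1)}
\]
exists and is linear in $f$. It satisfies $|\mc W(f)|\leq C_\beta\|f\|_{H^1}$ and $|\mc W(\sin)|\geq\frac\pi4a(\beta)$.
\end{lemma}

\begin{proof}
Here $\gamma_{\eps f}={\rm id}+\eps v$ with $v(\theta)=\int_0^\theta f$. Let $\dot D$ be the derivative of $D_{\sigma_{\eps f}}$ at $\eps=0$. We saw that $\langle\dot D\rangle_\beta=0$. Therefore the quotient equals
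\[
\iint_{[0,\pi]^2}\chi(\theta)\chi(\theta')\,G\big(\theta-\theta'+\eps(v(\theta)-v(\theta'))\big)\dd\theta\dd\theta'-\eps\langle|A(q)|^2\dot D\rangle_\beta+o(\eps).
\]
By Lemma \ref{positivity}, $rG'(r)$ is bounded for $|r|\leq3\pi/2$. We may thus differentiate under the integral:
\[
\mc W(f)=\iint_{[0,\pi]^2}\chi(\theta)\chi(\theta')(v(\theta)-v(\theta'))G'(\theta-\theta')\dd\theta\dd\theta'-\langle|A(q)|^2\dot D\rangle_\beta .
\]
By \eqref{logbound}, both terms are at most $C_\beta\sum_{n\neq0}|f_n|\log(2|n|)\leq C_\beta\|f\|_{H^1}$.

For $f=\sin$, the vector field $v=1-\cos$ is M\"obius, so $\dot D=0$. The integrand is then nonpositive, because $v$ increases and $G$ is non-increasing on $[0,\pi]$. We have $\chi\geq1/4$ and $\int_0^{\pi-r}(\cos\theta-\cos(\theta+r))\dd\theta=2\sin r$. Hence
\[
|\mc W(\sin)|\geq-\frac14\int_0^\pi G'(r)\sin r\,\dd r=\frac14\int_0^\pi G(r)\cos r\,\dd r=\frac\pi4a(\beta).\qedhere
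\]
\end{proof}

\section{Gluing of amplitudes}\label{sec:glue}

In this section we cut the disk along the diameter joining $\theta=0$ to $\theta=\pi$, and we write the amplitude as a scalar product of two half-disk amplitudes.

Functions on $(0,\pi)$ are extended by zero to $\T$. For $h\in L^2((0,\pi);\R^d)$ put
\[
\varphi_\pm(h)=\int_0^\pi h(\theta)\cdot\varphi(\pm\theta)\dd\theta .
\]
For a finitely supported $\R^d$-valued measure $m$ on $(0,\pi)$, put $\mc Jm(\theta)=\int J(\theta+\theta')m(\dd\theta')$ for $\theta\in(0,\pi)$. This is a bounded function.

\begin{proposition}\label{glue}
Fix $\beta>0$ and $f\in C_c^\infty((0,\pi);\R)$. There are vectors $\Psi(\eps,h,m)$ in a Hilbert space, defined for $|\eps|$ small and for all $h,m$ as above, such that
\begin{equation}\label{gram}
\big(\Psi(\eps',h',m'),\Psi(\eps,h,m)\big)=e^{\frac\pi\eta\int\mc Jm'\cdot\dd m}\,
\mc A_{\eps f+\eps'\check f}\Big(e^{\varphi_+(h+\mc Jm')+\varphi_-(h'+\mc Jm)}\Big).
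\end{equation}
\end{proposition}

The parameter $m$ is the point of this statement. An insertion of $\varphi_+(\mc Jm')$ lives on the upper half of the boundary, yet it can be produced by the vector of the lower half.

\begin{proof}
We must show that the right side of \eqref{gram} is a positive semidefinite kernel.

The upper half of the loop has duration $\ell=\frac\beta{2\pi}\int_0^\pi(1+\eps f)$. Let $\theta(t)$, $t\in[0,\ell]$, be the inverse of $\theta\mapsto\frac\beta{2\pi}\int_0^\theta(1+\eps f)$. For a path $q$ on $[0,\ell]$ define
\[
S^\Lambda_\eps(q)=\frac\eta{4\pi}\iint_{[0,\ell]^2}\Big(j_\Lambda(t-t')+\dot\theta(t)\dot\theta(t')J(\theta(t)-\theta(t'))-\frac1{(t-t')^2}\Big)|q(t)-q(t')|^2\dd t\dd t'-\ell e_\Lambda .
\]
The kernel in this integral is bounded, and it is nonnegative for $\eps=0$ by \eqref{J}. It depends smoothly on $\eps$, so
\begin{equation}\label{halfbound}
S^\Lambda_\eps(q)\geq-\ell e_\Lambda-C_{\beta,f}|\eps|\int_0^\ell|q|^2\dd t .
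\end{equation}

Split the loop into its upper half $q^+$ and its time-reversed lower half $q^-$. These two paths have the same endpoints. The loop measure is the integral, over the two endpoints, of the product of two unnormalised Brownian bridge measures. Moreover $w=\tr(M(q^-)^*M(q^+))$. For $\delta\geq0$ let
\[
X_\delta=\frac\eta{2\pi}\iint_{[\delta,\pi-\delta]^2}J(\theta+\theta')|\varphi(\theta)-\varphi(-\theta')|^2\dd\theta\dd\theta' .
\]
Then $X_0$ is finite for H\"older continuous loops. Comparing kernels by means of \eqref{ILambda} and \eqref{J}, we find
\begin{equation}\label{split}
S^\Lambda_\eps(q^+)+S^\Lambda_{\eps'}(q^-)+X_0=I^\Lambda+D_\sigma+R^\Lambda,\qquad\sigma=\sigma_{\eps f+\eps'\check f}.
\end{equation}
Here $R^\Lambda$ is the integral in \eqref{ILambda} with $j_\Lambda(t)$ replaced by $t^{-2}-j_\Lambda(t)$, restricted to the pairs $(t,t')$ separated on $\R$ by at least one cutting time. For H\"older continuous loops, $R^\Lambda\downarrow0$ as $\Lambda\to\infty$.

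Fix $\Lambda$ and $\delta>0$. In \eqref{gram}, replace $I+D_\sigma$ by $S^\Lambda_\eps(q^+)+S^\Lambda_{\eps'}(q^-)+X_\delta$, and multiply $\mc Jm$ and $\mc Jm'$ by ${\bf 1}_{[\delta,\pi-\delta]}$. Expand the square in $X_\delta$. The integrand becomes the product of a real function of $(q^+,\eps,h)$, the same function of $(q^-,\eps',h')$, and
\[
\tr\big(M(q^-)^*M(q^+)\big)\,\exp\Big(\frac\eta\pi\iint J(\theta+\theta')\,\mu_+(\dd\theta)\cdot\mu_-(\dd\theta')\Big),
\]
where
\[
\mu_+={\bf 1}_{[\delta,\pi-\delta]}\varphi(\theta)\dd\theta+\frac\pi\eta m,\qquad\mu_-={\bf 1}_{[\delta,\pi-\delta]}\varphi(-\theta)\dd\theta+\frac\pi\eta m' .
\]
By \eqref{J}, the kernel $J(\theta+\theta')$ is positive semidefinite. Products and exponentials preserve this property. Integrating over the two bridges and then over their endpoints, we see that the modified kernel is positive semidefinite.

Now let $\delta\to0$. Dominated convergence applies by \eqref{wbound}, \eqref{halfbound} and $X_\delta\geq0$. Then let $\Lambda\to\infty$, using \eqref{split}, Lemma \ref{UV} and $e^{-R^\Lambda}\uparrow1$. The limit is the right side of \eqref{gram}.
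\end{proof}

The right side of \eqref{gram} is smooth when $h,m,h',m'$ vary in finite dimensional spaces. Hence the vectors $\Psi$ are smooth in these parameters, and \eqref{gram} may be differentiated.

\section{Monotonicity of the entropy}\label{sec:mono}

The following proposition contains part 1) of Theorem \ref{main}.

\begin{proposition}\label{gthm}
The function $F$ is convex on $(0,\infty)$. Moreover, there is $c>0$ such that, in the sense of distributions on $(1,\infty)$,
\begin{equation}\label{remainder}
\beta^2F''(\beta)\geq c\,a(\beta)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\beta$, and complete the sequence of Lemma \ref{second} by
\[
\Gamma_0=\liminf_{\delta\to0}\frac{F(\beta+\delta\beta)+F(\beta-\delta\beta)-2F(\beta)}{\delta^2}.
\]
We will show that $\Gamma_0\geq0$, and that $\Gamma_0\geq c\,a(\beta)^2$ if $\beta\geq1$. This suffices by Schwarz's theorem, which says that a continuous function with nonnegative lower symmetric second derivative is convex. Indeed, we apply it to $F$, and to $F$ minus a second primitive of the continuous function $c\,a^2/\beta^2$. We may assume $\Gamma_0<+\infty$.

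\smallskip
\textbf{Step 1: a positive quadratic form.} Let $f\in C_c^\infty((0,\pi);\R)$, and put $f^e=f+\check f$ and $f^o=f-\check f$. Choose unit vectors $\psi_\pm$ proportional to $\Psi(\pm\eps,0,0)$, with phases such that $\kappa=(\psi_-,\psi_+)>0$. By \eqref{gram} and \eqref{expansion},
\begin{align*}
\|\psi_+-\psi_-\|^2&=2(1-\kappa)\leq-2\log\kappa=\log\frac{\mc A_{\eps f^e}(1)\,\mc A_{-\eps f^e}(1)}{|\mc A_{\eps f^o}(1)|^2}\\
&=F(\beta+\eps\beta f^e_0)+F(\beta-\eps\beta f^e_0)-2F(\beta)+\eps^2\sum_{n\neq0}\Gamma_n\big(|f^e_n|^2-|f^o_n|^2\big)+o(\eps^2).
\end{align*}
Taking $f^e_0\neq0$ shows that $\Gamma_0>-\infty$. For every $f$ we then have
\begin{equation}\label{R}
0\leq\liminf_{\eps\to0}\frac{\|\psi_+-\psi_-\|^2}{\eps^2}\leq\mc R(f):=\sum_{n\in\Z}\Gamma_n\big(|f^e_n|^2-|f^o_n|^2\big).
\end{equation}
By Lemma \ref{second}, $\mc R$ is continuous on $H^1_0(0,\pi)$. So $\mc R\geq0$ on that space.

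\smallskip
\textbf{Step 2: a maximum principle.} Let $\delta>0$. The sequence $\Gamma_n-\delta n^2$ tends to $-\infty$; let $\Gamma_*$ be its maximum. For $f\in H^1_0(0,\pi)$, the functions $f^e$ and $f^o$ have the same $L^2$ norm, and so do their derivatives. Therefore
\[
\mc R(f)=\sum_{n\in\Z}(\Gamma_n-\delta n^2-\Gamma_*)\big(|f^e_n|^2-|f^o_n|^2\big).
\]
Suppose that the maximum is attained at some $k\geq1$, and take $f(\theta)=\sin k\theta$. Then $f^o$ has only the frequencies $\pm k$ and contributes zero. The function $f^e=\sin k|\theta|$ is not smooth, so it has infinitely many frequencies and its contribution is strictly negative. This contradicts $\mc R\geq0$. The maximum is thus attained at $n=0$. Letting $\delta\to0$, we obtain
\[
\Gamma_n\leq\Gamma_0\quad\text{for all }n .
\]
In particular $\Gamma_0\geq\Gamma_1=0$. Since $\sum_n|f^e_n|^2=1/2$ for $f=\sin$, we also get
\begin{equation}\label{Rsin}
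\mc R(\sin)\leq\Gamma_0/2 .
\end{equation}

\smallskip
\textbf{Step 3: the remainder.} Assume $\beta\geq1$, and return to $f\in C_c^\infty((0,\pi);\R)$. Note that $\mc J(y\delta_{\pi/2})=y\chi$ for $y\in\R^d$. Consider the vectors
\[
\Delta_y\Psi(\eps,y\chi,0)\big|_{y=0},\qquad\Delta_y\Psi(\eps,0,y\delta_{\pi/2})\big|_{y=0}.
\]
Multiply them by the constant which turns $\Psi(\eps,0,0)$ into $\psi_+$, and call the results $\psi^a$ and $\psi^c$. Let $Y(\eps)=\mc A_{\eps f^o}(|A|^2)/\mc A_{\eps f^o}(1)$. Differentiating \eqref{gram} gives
\[
(\psi_-,\psi^a)=\kappa Y(\eps),\qquad(\psi^c,\psi_-)=\kappa Y(-\eps),\qquad(\psi_+,\psi^a)=(\psi^c,\psi_+).
\]
It follows that
\begin{equation}\label{ward}
\kappa\big(Y(\eps)-Y(-\eps)\big)=(\psi_--\psi_+,\psi^a)+(\psi^c,\psi_+-\psi_-).
\end{equation}
As $\eps\to0$ we have $\kappa\to1$. By \eqref{gram}, $\|\psi^a\|^2$ and $\|\psi^c\|^2$ converge to the expectations under $\langle\cdot\rangle_\beta$ of two polynomials of degree four in $A(q)$ and $A(\check q)$. The coefficients of these polynomials depend only on $d$ and $\eta$. By \eqref{moments}, the two limits are bounded by a constant independent of $\beta$ and $f$.

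Divide \eqref{ward} by $\eps$ and use \eqref{R}. This gives
\[
|\mc W(f^o)|^2\leq C\,\mc R(f).
\]
Let $f\to\sin$ in $H^1_0(0,\pi)$, so that $f^o\to\sin$ in $H^1(\T)$. Lemma \ref{first} and \eqref{Rsin} yield $a(\beta)^2\leq C\Gamma_0$.
\end{proof}

\section{The infrared limit}\label{sec:IR}

We first show that the entropy is bounded below. By \eqref{remainder}, $a(\beta)$ is then small on most scales. We show next that the path is constant on those scales, and finally we read off the multiplicities from \eqref{openclosed}.

\subsection{A lower bound on the entropy}
By convexity and Lemma \ref{chess}, the limit $E=-\lim_{\beta\to\infty}F(\beta)/\beta$ exists and is finite. The function
\[
\Phi(\beta)=F(\beta)+\beta E
\]
is convex and $o(\beta)$, hence non-increasing.

\begin{lemma}\label{lower}
There is a real number $g>0$ such that $\Phi(\beta)\downarrow\log g$ and $S(\beta)\downarrow\log g$. Moreover
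\begin{equation}\label{integrable}
\int_1^\infty a(\beta)^2\,\frac{\dd\beta}{\beta}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Letting $\beta\to\infty$ in the inequality $\mc Z_L\geq Z$ of Lemma \ref{positivity} gives $E_0(L)\leq E$. Now use \eqref{openclosed} with $\beta=L$, together with \eqref{HS}. For $L$ large,
\[
e^{-LE}\leq e^{-LE_0(L)}\leq\mc Z_L(L)=B(1)Z(L)\langle e^{Q_1}\rangle_L\leq CZ(L).
\]
So $\Phi$ is bounded below and has a finite limit $\log g$. By convexity,
\[
0\leq-\beta\Phi'(\beta)\leq2\big(\Phi(\beta/2)-\Phi(\beta)\big)\longrightarrow0 ,
\]
and therefore $S=\Phi-\beta\Phi'$ has the same limit. Finally $\int_1^\infty(\beta-1)\Phi''(\dd\beta)=\Phi(1)-\log g$ is finite, and \eqref{integrable} follows from \eqref{remainder}.
\end{proof}

\subsection{The boundary field becomes constant}

\begin{lemma}\label{constant}
Assume that $\beta_k\to\infty$ and $a(\beta_k)\to0$. Then, along a subsequence,
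\[
\langle e^{q(f)}\rangle_{\beta_k}\longrightarrow\int\exp\Big(x\cdot\int_\T f\Big)\mu(\dd x),\qquad f\in L^2(\T;\C^d),
\]
where $\mu$ is a probability measure supported in a ball $\{|x|\leq C\}$ which does not depend on the sequence. For every $t>0$, $\langle e^{Q_t+q(f)}\rangle_{\beta_k}$ has the same limit.
\end{lemma}

\begin{proof}
By \eqref{expbound}, the entire functions $\mc M_k(f)=\langle e^{q(f)}\rangle_{\beta_k}$ are uniformly bounded on balls of $L^2(\T;\C^d)$. They are therefore equicontinuous. Along a subsequence they converge pointwise, together with their directional derivatives, to an entire function $\mc M$ satisfying $|\mc M(f)|\leq e^{C\|f\|}$.

Use Proposition \ref{glue} at $\beta=\beta_k$ with $\eps=\eps'=0$, and divide the vectors by $Z(\beta_k)^{1/2}$. Let $h\in L^2((0,\pi);\R^d)$ have zero mean and only one nonzero coordinate. By rotation invariance and Lemma \ref{positivity},
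\[
\big\|\partial_u\Psi(0,uh,0)|_{u=0}\big\|^2=\langle q(h)q(\check h)\rangle_{\beta_k}\leq C\,a(\beta_k)\|h\|^2\longrightarrow0 .
\]
For fixed $h'$ and $m'$, the norm of $\Psi(0,h',m')$ stays bounded by \eqref{expbound}. Taking the scalar product of these two vectors, we find that the derivative of $\mc M$ in the direction $h$ vanishes at $\mc Jm'+\check h'$.

The functions $\mc Jm'$ are dense in $L^2((0,\pi);\R^d)$. Indeed, suppose that $\psi\in L^2(0,\pi)$ is orthogonal to $J(\cdot+\theta')$ for all $\theta'\in(0,\pi)$. By \eqref{J}, the two-sided Laplace transform of
\[
\omega\longmapsto\frac{\omega}{1-e^{-2\pi\omega}}\int_0^\pi\psi(\theta)e^{-\omega\theta}\dd\theta
\]
converges absolutely and vanishes on $(0,\pi)$. Hence $\psi=0$.

Consequently the derivative of $\mc M$ in the direction $h$ vanishes at all real $f$, and then at all $f$ by analyticity. By rotation invariance, the same holds for the rotations of $h$. Such functions span all functions of zero mean. Thus $\mc M(f)=P(\int_\T f)$ for an entire function $P$ on $\C^d$, with $P(0)=1$ and $|P(y)|\leq e^{C|y|}$.

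Taking $h,h'$ constant and $m=m'=0$ in \eqref{gram} shows that $P(y+y')$ is a positive semidefinite kernel on $\R^d$. So the matrix of its Taylor coefficients at the origin is positive semidefinite. Summing the Taylor series at imaginary arguments shows that $y\mapsto P(iy)$ is a positive definite function. Bochner's theorem provides $\mu$, and the growth bound on $P$ confines its support.

The last assertion follows from \eqref{HS} by dominated convergence, because $\int_\T\zeta_t=0$.
\end{proof}

\subsection{Integrality and the spectrum}

\begin{proof}[Proof of Theorem \ref{main}, parts 2) and 3)]
Let $L_k\to\infty$. By \eqref{integrable}, the functions $t\mapsto a(tL_k)$ tend to $0$ in $L^2_{\rm loc}(0,\infty)$. Along a subsequence they tend to $0$ for almost every $t$. For such $t$, Lemma \ref{constant} shows that the bounded sequence $\langle e^{Q_t}\rangle_{tL_k}$ has $1$ as its only limit point. By \eqref{openclosed} and Lemma \ref{lower},
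\begin{equation}\label{cardy}
\sum_je^{-tL_k(E_j(L_k)-E)}=B(t)\,e^{\Phi(tL_k)}\langle e^{Q_t}\rangle_{tL_k}\longrightarrow gB(t).
\end{equation}
By Lemma \ref{sums}, this convergence holds for every $t>0$, the numbers $L_k(E_j(L_k)-E)$ have limits $\varepsilon_j$, and $\sum_je^{-t\varepsilon_j}=gB(t)$. As $t\to\infty$,
\[
B(t)=1+d\,e^{-\pi t/2}+O(e^{-\pi t}).
\]
Hence $g$ is the number of indices $j$ with $\varepsilon_j=0$. It is an integer, and it is positive by Lemma \ref{lower}. The sum $gB(t)$ determines the $\varepsilon_j$, so the convergence holds as $L\to\infty$ without extracting subsequences.
\end{proof}

\subsection{Dirichlet boundary conditions}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
\textbf{Step 1: $a(\beta)\to0$.} We now know \eqref{cardy} for $t=1$ and for every sequence $L_k$. Therefore $\langle e^{Q_1}\rangle_\beta\to1$ as $\beta\to\infty$. By Lemma \ref{positivity}, $\langle e^{uQ_1}\rangle_\beta\to1$ for all $u\in[0,1]$. By \eqref{HS}, these functions of $u$ are holomorphic and uniformly bounded for $|u|<2$. Vitali's theorem gives $\langle Q_1\rangle_\beta\to0$. Every mode contributes a nonnegative amount to $\langle Q_1\rangle_\beta$, so $a(\beta)\to0$.

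\smallskip
\textbf{Step 2: a sum of $g$ exponentials.} By a diagonal argument, choose a subsequence $(\beta_k)$ such that, for each rational $b>0$, the conclusion of Lemma \ref{constant} holds along $b\beta_k$. Call the limit measure $\mu_b$. Fix $y\in\R^d$ and $l>0$. Apply \eqref{openclosed} to the potential $V-y\cdot x/\beta_k$, with $L=l\beta_k$ and $\beta=b\beta_k$:
\[
e^{b\beta_kE}\mc Z_{l\beta_k,\,V-y\cdot x/\beta_k}(b\beta_k)=B(b/l)\,e^{\Phi(b\beta_k)}\langle e^{Q_{b/l}+by\cdot q_0}\rangle_{b\beta_k}\longrightarrow gB(b/l)\int e^{by\cdot x}\mu_b(\dd x).
\]
The left side is a Dirichlet sum in the variable $b$, in the sense of Appendix \ref{app}. Apply Lemma \ref{sums} as $k\to\infty$, and once more as $l\to0$, when $B(b/l)\to1$. We obtain real numbers $\lambda_i(y)$ such that
\begin{equation}\label{gterms}
g\int e^{by\cdot x}\mu_b(\dd x)=\sum_ie^{b\lambda_i(y)}\qquad\text{for all rational }b>0 .
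\end{equation}
The left side lies between $ge^{-Cb|y|}$ and $ge^{Cb|y|}$. Letting $b\to0$, we see that the sum has exactly $g$ terms and that $\sum_i\lambda_i(y)\geq-gC|y|$. Letting $b\to\infty$, we see that $\lambda_i(y)\leq C|y|$. Hence $|\lambda_i(y)|\leq2gC|y|$.

\smallskip
\textbf{Step 3: $\mu_b$ does not depend on $b$.} Fix $y$ and an integer $m\geq1$, and set $c_m(b)=\int(y\cdot x)^m\mu_b(\dd x)$. Replace $y$ by $uy$ in \eqref{gterms} and let $u\to0$. By the bound on $\lambda_i$, the right side is a polynomial in $b$ of degree at most $m$, up to an error $O(|u|^{m+1})$. So any divided difference of order $m+1$ of the left side in the variable $b$ is $O(|u|^{m+1})$. Its Taylor coefficient of order $m$ in $u$ must vanish. This means that all divided differences of order $m+1$ of $b^mc_m(b)$ are zero, so $b^mc_m(b)$ is a polynomial of degree at most $m$. Since $c_m$ is bounded as $b\to0$, it is constant.

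Compactly supported measures are determined by their moments, so $\mu_b=\mu_1$. By \eqref{gterms}, the image of $g\mu_1$ under $x\mapsto y\cdot x$ is $\sum_{i=1}^g\delta_{\lambda_i(y)}$. Taking for $y$ the coordinate vectors shows that $\mu_1$ has finite support. Taking a vector $y$ which separates the points of this support shows that $g\mu_1=\sum_{i=1}^g\delta_{x_i}$. This is \eqref{branes}.

\smallskip
\textbf{Step 4: the convex hull.} The function $E[\cdot]$ is concave, so the right side of \eqref{hull} exists; call it $\tau(y)$. By the convexity in Proposition \ref{box}, for $\eps\beta\geq1$,
\[
\log\langle e^{y\cdot q_0}\rangle_\beta\leq\frac1{\eps\beta}\log\frac{Z_{V-\eps y\cdot x}(\beta)}{Z_V(\beta)} .
\]
On the other hand, Theorem \ref{main} for the potential $V-y\cdot x/\beta$ gives
\[
Z_V(\beta)\langle e^{y\cdot q_0}\rangle_\beta\geq e^{-\beta E[y/\beta]} .
\]
Let $\beta=\beta_k\to\infty$ in both inequalities, and then let $\eps\to0$ in the first. We get
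\[
e^{\tau(y)}\leq\sum_{i=1}^ge^{y\cdot x_i}\leq g\,e^{\tau(y)} .
\]
The function $\tau$ is positively homogeneous. Replacing $y$ by $Ry$ and letting $R\to\infty$ proves \eqref{hull}.
\end{proof}

\appendix

\section{Limits of Dirichlet sums}\label{app}

We call \emph{Dirichlet sum} a function $D(t)=\sum_{j\geq0}e^{-t\lambda_j}$ which is finite for all $t>0$, where $\lambda_0\leq\lambda_1\leq\cdots$ belong to $(-\infty,+\infty]$. Such a function is continuous. It determines its exponents, which can be read successively from its behaviour as $t\to\infty$.

\begin{lemma}\label{sums}
Suppose that a sequence of Dirichlet sums $D_k$ has a finite limit at each point of a dense subset of $(0,\infty)$. Then it converges on all of $(0,\infty)$ to a Dirichlet sum $D$. For each $j$, the $j$-th exponent of $D_k$ converges to the $j$-th exponent of $D$.
\end{lemma}

\begin{proof}
Let $\lambda_j^k$ be the exponents of $D_k$. Let $t_0$ belong to the dense set and put $C_0=\sup_kD_k(t_0)$. Then $(j+1)e^{-t_0\lambda^k_j}\leq C_0$, so
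\[
e^{-t\lambda_j^k}\leq\big(C_0/(j+1)\big)^{t/t_0}.
\]
The right side is summable in $j$ for $t>t_0$, and $t_0$ can be taken arbitrarily small. Every subsequence has a further subsequence along which each $\lambda^k_j$ converges in $(-\infty,+\infty]$. By dominated convergence, $D_k$ converges along it, for every $t>0$, to the Dirichlet sum formed with the limit exponents. The values of this sum on the dense set are prescribed. So neither the sum nor its exponents depend on the subsequence.
\end{proof}

\end{document}
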